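\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
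\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{Harmonic Maass forms associated with CM Hilbert newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehlen, Li and Schwagenscheidt lifted the Galois action on elliptic CM newforms to harmonic Maass forms. We prove the same over every totally real field $F$, at each real place $v$ where the weight is at least $2$. Forms of partial weight one are included. The Fourier coefficients of the holomorphic part generate exactly the compositum of $v(F)$ and the coefficient field of the newform. When all weights are at least $2$, we also treat shadows that are anti-holomorphic in an arbitrary set of variables. For this we show that all $2^{[F:\Q]}$ Hodge lines of a CM Hilbert newform are algebraic in de Rham cohomology, with compatible Galois action.
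\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The non-holomorphic part of a harmonic Maass form \cite{BF04} is an elementary transform of a cusp form, its shadow. The holomorphic part is far less accessible, and its Fourier coefficients are expected to be transcendental as a rule. Shadows with complex multiplication are an exception. Bruinier, Ono and Rhoades \cite{BOR08} showed that a CM newform of weight $k\ge 2$ is, up to a scalar, the shadow of a harmonic Maass form with algebraic coefficients, and Candelori \cite{Ca14} found a geometric proof. The sharpest result is due to Ehlen, Li and Schwagenscheidt \cite[Theorem 1.1]{ELS}. They choose these preimages so that Galois conjugation of the holomorphic parts matches conjugation of the Hecke characters. In particular, the coefficients lie in the coefficient field of the newform. All of this concerns the base field $\Q$. Here we extend their theorem to every totally real field.

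Let $F$ be totally real of degree $d\ge2$, with set of real embeddings $\Sigma$. A cusp form on $\H^\Sigma$ has \emph{type} $J\subset\Sigma$ if it is anti-holomorphic in the variables $z_v=x_v+iy_v$ with $v\in J$ and holomorphic in the others. A Hecke character $\vr$ of weight $k\in\Z_{\ge1}^\Sigma$ of a CM extension $E/F$ gives a Hilbert newform $\vt_\vr$ of some level $\nf$, with coefficient field $F_\vr$. It also gives a companion $\vt_\vr^J$ of each type $J$, see \eqref{eq:newform}. These forms have one component for each narrow ideal class, which we suppress in this introduction.

Suppose that $k_v\ge2$, and let $\kappa$ be the weight obtained from $k$ by replacing $k_v$ with $2-k_v$. We consider functions $f$ that transform with weight $\kappa$ and satisfy
\begin{equation}\label{eq:harm}
\db f=y_v^{k_v-2}\,g\,d\bar z_v
\end{equation}
for a cusp form $g$ of weight $k$ and type $\{v\}$, the \emph{shadow} of $f$. Such an $f$ is killed by the hyperbolic Laplacian in every variable, and the $\xi$-operator in $z_v$ sends it to $2i\bar g$. The Koecher principle forbids poles at the cusps alone, and there are no non-zero solutions without poles (Lemma~\ref{lem:unique}). So we allow poles along a divisor.

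Fix a Hilbert modular form $h$ of level $\nf$ and positive parallel weight with rational coefficients and constant term $1$. We call $f$ \emph{good} for $(\vt_\vr,v)$ if it has level $\nf$, if $h^mf$ is smooth for some $m$, and if its shadow is $\vt_\vr^{\{v\}}/\Omega$ for some $\Omega\in\C^\times$. Removing the non-holomorphic Eichler integral of the shadow leaves the holomorphic part $f^+=\sum_{\nu\gg0}c(\nu)q^\nu$. The group $\Aut(\C)$ acts on such series coefficientwise, and on $\vr$ and $v$ by composition.

\begin{theorem}\label{thm:Gal}
For every Hecke character $\vr$ of weight $k$ and level $\nf$ and every $v\in\Sigma$ with $k_v\ge2$, there is a harmonic Maass form $\tilde\vt_{\vr,v}$, good for $(\vt_\vr,v)$ and depending only on this pair, such that
\begin{equation}\label{eq:Gal}
\sigma\big(\tilde\vt_{\vr,v}^+\big)=\tilde\vt^+_{\sigma\vr,\sigma v}
\qquad\text{for all }\sigma\in\Aut(\C).
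\end{equation}
\end{theorem}

Together with \cite[Theorem 1.1]{ELS}, where the poles are placed at the cusp $\infty$, this covers all totally real fields. The weights $k_w$ with $w\ne v$ may equal $1$, in which case $\vt_\vr$ does not occur in the cohomology of a local system.

The proof in \cite{ELS} rests on regularized inner products with weakly holomorphic forms, and for $d\ge2$ there are no such forms with poles. We proceed differently. Using $L^2$-Hodge theory, we show that a conjugate of the holomorphic part of \emph{any} harmonic Maass form is again such a holomorphic part, up to the Eichler integral of a holomorphic form and, in one weight, a further constant (Proposition~\ref{prop:conj}). Linear relations among the coefficients of the shadow pass to these error terms (Lemma~\ref{lem:transfer}). For a binary theta series, Hilbert reciprocity supplies enough relations to make them vanish. This gives Theorem~\ref{thm:theta}, which applies to all binary theta series, with no parity condition on the weight. The Hecke relations then identify the conjugate shadow.

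The theorem determines the field of coefficients. In contrast to the case $F=\Q$, it can be larger than $F_\vr$.

\begin{corollary}\label{cor:field}
The coefficients of $\tilde\vt^+_{\vr,v}$ generate the number field $K=F_\vr\, v(F)$. For any good form $f$, the coefficients of $f^+$ generate a field containing $K$. If they lie in $K$, then the constant $\Omega$ of $f$ agrees with that of $\tilde\vt_{\vr,v}$ up to $K^\times$.
\end{corollary}

It is natural to ask for the same result for every type $J$, including the fully anti-holomorphic form $\vt_\vr^\Sigma$. Suppose that all $k_v\ge2$. A form $g$ of any type then defines a class $[g]$ in the middle de Rham cohomology of the Hilbert modular variety $Y$, with coefficients depending on $k$. For $f$ as in \eqref{eq:harm}, the derivative $\partial_{z_v}^{k_v-1}f^+$ is a meromorphic modular form of weight $k$, and away from its poles it is cohomologous to a non-zero multiple of $g$ (Remark~\ref{rem:link}). This property of the holomorphic part makes sense for all $J$.

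\begin{theorem}\label{thm:Hodge}
Suppose that $k_v\ge2$ for all $v$, and let $J\subset\Sigma$.
\begin{enumerate}
\item Every $\sigma\in\Aut(\C)$, acting on algebraic de Rham cohomology, maps the line $\C[\vt_\vr^J]$ onto $\C[\vt_{\sigma\vr}^{\sigma J}]$.
\item There are meromorphic Hilbert modular forms $G_{\vr,J}$ of weight $k$ and level $\nf$, depending only on $(\vt_\vr,J)$ and regular on $U=\{h\neq0\}\subset Y$, such that $[G_{\vr,J}]\in\C^\times[\vt_\vr^J]|_U$ and
\[
\sigma(G_{\vr,J})=G_{\sigma\vr,\sigma J}\qquad\text{for all }\sigma\in\Aut(\C).
\]
In particular, $G_{\vr,\Sigma}$ has Fourier coefficients in $F_\vr$.
\end{enumerate}
\end{theorem}

Hilbert reciprocity only sees the parity of $|J|$, so this requires another idea. We extend $\vt_\vr^J$ to closed differential forms on quotients of a product of $d$ complex $2$-balls (Proposition~\ref{prop:extend}). On these quotients the whole cohomology in degree $d$ has a single Hodge type (Proposition~\ref{prop:pure}), and this remains true after conjugation.

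\begin{remark}
Separating the shadow from the transcendental ambiguity by twisting goes back to \cite{BOR08}. The de Rham point of view for $F=\Q$ is developed in \cite{Ca14, Br18, Fo}. A different substitute for harmonic Maass forms over $F$, the Whittaker forms, was introduced by Bruinier \cite{Bru12}. For every Hilbert newform with all weights at least $2$, the partial Hodge \emph{filtrations} are algebraic (see \cite{NS16} and \cite[\S3]{LZ}), and their graded pieces give the period invariants of Harris \cite{Har90}. Theorem~\ref{thm:Hodge} says that for CM forms the Hodge \emph{splitting} is algebraic too. The CM part of the cohomology of Hilbert modular surfaces was studied by Murty and Ramakrishnan \cite{MR87}.
\end{remark}

\begin{remark}
The theta classes on ball quotients that we use are those of Kazhdan \cite{Ka77} and Borel and Wallach \cite[Ch.~VIII]{BW00}; see \cite{MR92} for their relation with complex multiplication. The local computation in Proposition~\ref{prop:pure} is essentially due to Raghunathan \cite{Rag65}. The strategy of isolating a class on a larger Shimura variety is used by Ichino and Prasanna \cite{IP} to construct Hodge classes.
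\end{remark}

Two questions are left open. We do not prove the converse, that algebraic coefficients force CM, which for $F=\Q$ is part of the conjecture in the introduction of \cite{ELS}. We also do not treat types with $|J|\ge2$ in partial weight one.

Section~\ref{sec:prelim} collects the background and the basic properties of harmonic Maass forms over $F$. Theorem~\ref{thm:Gal} and Corollary~\ref{cor:field} are proved in Sections~\ref{subsec:conj} and~\ref{subsec:preimage}, and Theorem~\ref{thm:Hodge} in Sections~\ref{subsec:ball} and~\ref{subsec:alltypes}. We end with two examples.

\section{Preliminaries}\label{sec:prelim}

For $\nu\in F$ and $t\in\Z^\Sigma$ we put $\nu_v=v(\nu)$ and $\nu^t=\prod_v\nu_v^{t_v}$. We say that $\nu\neq0$ has \emph{sign} $J$ if $\nu_v<0$ exactly for $v\in J$. Let $z^J$ be obtained from $z\in\H^\Sigma$ by conjugating the coordinates in $J$. We write $q_J^\nu=\exp(2\pi i\sum_v\nu_vz_v^J)$ and $q^\nu=q^\nu_\emptyset$. The group $\Aut(\C)$ acts on weights by $(\sigma k)_{\sigma v}=k_v$. Quotients by groups with torsion are regarded as orbifolds.

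\subsection{Hilbert modular forms}\label{subsec:hmf}

For a congruence subgroup $\Gamma\subset\SL_2(F)$, let $M_k^J(\Gamma)$ be the space of functions on $\H^\Sigma$ that are holomorphic in $z^J$ and transform under $\Gamma$ with the factor $\prod_v(c_vz_v^J+d_v)^{k_v}$. Let $S_k^J(\Gamma)$ be the subspace of cusp forms. We drop $J$ if it is empty, and we drop $\Gamma$ to denote the union over all levels. The substitution $z\mapsto az^J$, with $a$ of sign $J$, reduces type $J$ to the holomorphic case.

By the Koecher principle, a holomorphic function on $\H^\Sigma$ that transforms with weight $\mu$ under the stabilizer $\Gamma_\infty$ has a Fourier expansion supported on $0$ and the totally positive indices. Its constant term vanishes unless $\mu$ is parallel.

Let $\df$ be the different of $F$. For a fractional ideal $\cf$ put
\[
\Gamma_1(\cf,\nf)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(F):\ a,d\in1+\nf,\ b\in(\cf\df)^{-1},\ c\in\cf\df\nf\right\}.
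\]
The Fourier indices for this group lie in $\cf$. A form of \emph{level} $\nf$ is a tuple of forms for the groups $\Gamma_1(\cf,\nf)$, where $\cf$ runs over a fixed set $\mathcal R$ of representatives of the narrow class group. We use two standard facts.

\begin{enumerate}
\item[(Q)] Applying $\sigma\in\Aut(\C)$ to Fourier coefficients maps $M_\mu$ to $M_{\sigma\mu}$ for every $\mu\in\Z^\Sigma$, and it preserves the level $\Gamma_1(\cf,\nf)$. See \cite[\S1]{Sh78}, \cite{Rap78} and \cite[\S1]{Di05}.
\item[(B)] Adding the cusps to $Y_\Gamma=\Gamma\backslash\H^\Sigma$ gives a normal projective variety $Y_\Gamma^*$. The sheaf $\omega^\mu$ on $Y_\Gamma^*$ of holomorphic functions transforming with weight $\mu$ is coherent. It is invertible and ample if $\mu$ is parallel, positive and sufficiently divisible. See \cite[\S10]{BB66} and \cite[Ch.~II]{Fr90}.
\end{enumerate}

A \emph{denominator} is a holomorphic form of positive parallel weight with constant term $1$ at $\infty$. By a \emph{meromorphic form} we mean a holomorphic form divided by a denominator. It has a Fourier expansion, convergent when $\prod_v y_v$ is large, and (Q) extends to such forms. By (Q) and (B), each $\Gamma_1(\cf,\nf)$ has denominators $h_1,\dots,h_r$ with rational coefficients and no common zero in $\H^\Sigma$ or at the cusps.

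\subsection{CM cusp forms and binary theta series}

Let $E/F$ be a CM extension with norm $\Nm$, and let $(\psi_v)_{v\in\Sigma}$ be a CM type, with $\psi_v$ extending $v$. From now on $k\in\Z_{\ge1}^\Sigma$ and $k_0=\max_v k_v\ge2$. For $a\in F$ of sign $J$ and a Schwartz function $\phi$ on the finite adeles of $E$, we have the \emph{binary theta series}
\begin{equation}\label{eq:theta}
\theta(z)=\sum_{x\in E}\phi(x)\prod_v\psi_v(x)^{k_v-1}\,q_J^{a\Nm(x)}\ \in S_k^J.
\end{equation}

Suppose that $t_v=(k_0-k_v)/2$ is an integer for all $v$. A Hecke character of weight $k$ is a primitive ideal character $\vr$ of $E$, of some conductor $\ff$, with
\[
\vr(x\Oc_E)=\Nm(x)^t\prod_v\psi_v(x)^{k_v-1}\qquad\text{for }x\equiv1\ \mathrm{mod}^\times\ff.
\]
Its level is $\nf=\Nm(\ff)\df_{E/F}$, where $\df_{E/F}$ is the relative discriminant. Let $C(\mf)$ be the sum of $\vr(\af)$ over the integral ideals $\af$ prime to $\ff$ with $\Nm(\af)=\mf$. The series
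\begin{equation}\label{eq:newform}
\vt^J_{\vr,\cf}(z)=\sum_{\nu\in\cf\text{ of sign }J}C(\nu\cf^{-1})\,\nu^{-t}q_J^\nu,\qquad\cf\in\mathcal R,
\end{equation}
form a cusp form $\vt_\vr^J$ of weight $k$, level $\nf$ and type $J$. For $J=\emptyset$ this is the CM newform $\vt_\vr$, and the other types are obtained by the substitution $z\mapsto az^J$. The Fourier coefficients of $\vt_\vr$ generate the number field $F_\vr$. The character $\sigma\vr$ has weight $\sigma k$, and $\sigma(\vt_\vr)=\vt_{\sigma\vr}$.

\begin{lemma}\label{lem:span}
Each $\vt^J_{\vr,\cf}$ is a finite sum of series \eqref{eq:theta}.
\end{lemma}

\begin{proof}
Consider the pairs $(\af,\nu)$ where $\af$ is a fractional ideal prime to $\ff$, $\nu$ has sign $J$, and $\Nm(\af)=\nu\cf^{-1}$. The elements $x\equiv1\ \mathrm{mod}^\times\ff$ act on them by $(\af,\nu)\mapsto(x\af,\Nm(x)\nu)$. Finiteness of ray class groups and the unit theorem show that there are finitely many orbits and that the stabilizers are finite. On the orbit of $(\mathfrak b,a)$ we have $\vr(\af)\nu^{-t}=\vr(\mathfrak b)a^{-t}\prod_v\psi_v(x)^{k_v-1}$. The $x$ for which $x\mathfrak b$ is integral are the non-zero elements of a coset of a lattice in $E$.
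\end{proof}

\subsection{Harmonic Maass forms}\label{subsec:harm}

Fix $v$ with $k_v\ge2$, and let $\kappa$ be as in the introduction. Note that $\kappa$ is not parallel, and that $v$ is the only place with $\kappa_v\le0$. Let $h$ be a denominator for $\Gamma$. A \emph{harmonic Maass form} of weight $\kappa$ and level $\Gamma$ with denominator $h$ is a function $f$ on $\{h\ne0\}$ such that $f$ transforms with weight $\kappa$, the product $hf$ extends smoothly to $\H^\Sigma$, and \eqref{eq:harm} holds for some $g\in S_k^{\{v\}}(\Gamma)$.

The case $\Sigma=\{v,w\}$, $k=(2,2)$ will be called \emph{exceptional}. There we temporarily admit the more general equation
\begin{equation}\label{eq:ext}
\db f=y_v^{k_v-2}g\,d\bar z_v+\lambda\,\db(y_w^{-1}),\qquad\lambda\in\C,
\end{equation}
and speak of \emph{extended} harmonic Maass forms. In all other cases the terms containing $\lambda$ are to be omitted, so that the two notions agree.

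For $g=\sum b(\nu)q_{\{v\}}^\nu\in S_k^{\{v\}}(\Gamma)$ put
\[
g^*(z)=2i\sum_\nu b(\nu)\,(4\pi|\nu_v|)^{1-k_v}\,\Gamma(k_v-1,4\pi|\nu_v|y_v)\,q^\nu,
\]
with the incomplete gamma function. The absolute norms of the indices are bounded below, so $|\nu_v|^{-1}$ grows at most polynomially in $\max_u|\nu_u|$. Hence the series converges, and it decays exponentially on Siegel sets at $\infty$. One checks termwise that $g^*$ transforms with weight $\kappa$ under $\Gamma_\infty$, that $\db g^*=y_v^{k_v-2}g\,d\bar z_v$, and that $g^*$ is killed by
\[
D=\left(\frac1{2\pi i}\frac{\partial}{\partial z_v}\right)^{k_v-1}.
\]
The \emph{holomorphic part} of $f$ is $f^+=f-g^*-\lambda y_w^{-1}$. The function $hf^+$ is holomorphic on $\H^\Sigma$ and has non-parallel weight under $\Gamma_\infty$. By the Koecher principle,
\begin{equation}\label{eq:Df}
f^+=\sum_{\nu\gg0}c(\nu)q^\nu,\qquad Df=Df^+=\sum_{\nu\gg0}\nu_v^{k_v-1}c(\nu)q^\nu
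\end{equation}
near $\infty$. By Bol's identity, $Df$ is a meromorphic form of weight $k$ with denominator $h^{k_v}$. We also write $D$ for the operator attached to $(\sigma k,\sigma v)$, so that $\sigma D=D\sigma$ on $q$-series.

\begin{lemma}\label{lem:exist}
Let $g\in S_k^{\{v\}}(\Gamma)$, and let $h$ be a denominator for $\Gamma$. Then $g$ is the shadow of a harmonic Maass form of level $\Gamma$ whose denominator is a power of $h$.
\end{lemma}

\begin{proof}
The form $\eta=y_v^{k_v-2}g\,d\bar z_v$ has values in $\omega^\kappa$ and is $\db$-closed. It has a primitive near every point of $Y_\Gamma$ by Dolbeault's lemma. It has one on a punctured neighbourhood of every cusp by the construction of $g^*$ at that cusp. The differences of these primitives define a class in $H^1(Y_\Gamma^*,\omega^\kappa)$. By (B) and Serre's vanishing theorem, multiplication by some $h^m$ kills this class. So $h^m\eta=\db P$ for a smooth automorphic function $P$, and we take $f=P/h^m$.
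\end{proof}

\begin{lemma}\label{lem:L2}
Equip $Y_\Gamma$ and the bundles $\omega^\mu$ with their invariant metrics.
\begin{enumerate}
\item Let $\mu_v\le0$. A smooth square-integrable section of $\omega^\mu$ that is holomorphic in $z_v$ is zero if $\mu\neq0$, and constant if $\mu=0$.
\item The square-integrable harmonic $(0,1)$-forms with values in $\omega^\kappa$ are exactly the right hand sides of \eqref{eq:ext}.
\item A smooth, compactly supported, $\db$-closed $(0,1)$-form with values in $\omega^\kappa$ is the sum of such a harmonic form and $\db$ of a smooth section.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The section lifts to a vector in $L^2(\Gamma\backslash\SL_2(\R)^\Sigma)$ that has weight $\mu_v\le0$ for the $v$-th factor and is killed by its lowering operator. In a unitary representation such a vector is invariant under this factor. Since $\Gamma$ is an irreducible lattice, the lift is constant.

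(2) The Dolbeault Laplacian is $\Box=\sum_u\Box_u$ with $\Box_u=\db_u\db_u^*+\db_u^*\db_u$. The metric is complete, so a square-integrable form $\eta=\sum_u\eta_u\,d\bar z_u$ is harmonic if and only if every $\db_u$ and every $\db_u^*$ kills it. This says that $y_u^{\kappa_u}\eta_u$ is anti-holomorphic in $z_u$ and holomorphic in the other variables, for each $u$.

For $u=v$ we get $\eta_v=y_v^{k_v-2}g$ with $g\in M_k^{\{v\}}(\Gamma)$. A non-zero constant term of $g$ at a cusp would force $k$ to be parallel, hence at least $2$, and this contradicts square-integrability. So $g$ is cuspidal. For $u\ne v$, apply (1) to $y_u^2\eta_u$, whose weight is $\kappa$ lowered by $2$ at $u$. This weight is zero only in the exceptional case, where $\eta_u$ is a multiple of $y_u^{-2}$. Conversely, all the forms found are harmonic and square-integrable.

(3) On the lifts of the components $\eta_u$ to the group, the suitably normalized operator $\Box$ acts as
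\[
\sum_{u\in\Sigma}\Big(\Delta_u-\tfrac14+\tfrac14(k_u-1)^2\Big).
\]
Here $\Delta_u$ is the Casimir operator of the $u$-th factor, which is at least $\frac14$ on the unitary principal series. So $\Box\ge\frac14(k_v-1)^2>0$ on the continuous spectrum. On the discrete spectrum its eigenvalues have finite multiplicity and do not accumulate. Hence $\Box$ has closed range, and (3) follows from the $L^2$-Hodge decomposition and elliptic regularity.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $f$ be an extended harmonic Maass form. If $f$ is smooth on $\H^\Sigma$, or if $Df\in M_k$, then $f=0$. In particular, $f^+$ determines $f$.
\end{lemma}

\begin{proof}
If $Df\in M_k$, then the series for $f^+$ in \eqref{eq:Df} converges on all of $\H^\Sigma$, so $f$ is smooth. If $f$ is smooth, we can decompose it at every cusp as we did at $\infty$. The holomorphic part and the Eichler integral decay exponentially on Siegel sets, and $\lambda y_w^{-1}$ has constant pointwise norm. So $f$ is square-integrable. By Lemma~\ref{lem:L2}(2), $\db f$ is square-integrable and harmonic, and completeness gives $\|\db f\|^2=\langle f,\db^*\db f\rangle=0$. Now Lemma~\ref{lem:L2}(1) shows that $f=0$.
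\end{proof}

\subsection{De Rham cohomology and Picard families}\label{subsec:dR}

Let $Y$ be the disjoint union of the quotients $Y_\cf=\Gamma_1(\cf,\nf)\backslash\H^\Sigma$ for $\cf\in\mathcal R$. Each $Y_\cf$ is defined over $\Q$, as the moduli space of $\cf$-polarized abelian varieties $A$ with real multiplication and $\mu_\nf$-level structure. Over $\C$, the action of $F$ splits $H^1_{\mathrm{dR}}(A/Y)$ into flat bundles $\Hc_v$ of rank two. We put
\[
\Vc_k=\bigotimes_v\Sym^{k_v-2}\Hc_v,\qquad\text{assuming all }k_v\ge2.
\]
The groups $H^d(Y,\Vc_k)$ can be computed with algebraic or with smooth forms. The first description gives $\sigma$-linear isomorphisms $\sigma\colon H^d(Y,\Vc_k)\to H^d(Y,\Vc_{\sigma k})$, and likewise on Zariski open subsets defined over $\Q$.

Choose the standard flat frame $e_v,e_v'$ over $\H^\Sigma$, in which $z_ve_v+e_v'$ spans $\Hc_v^{1,0}$. A smooth function $g$ that transforms like an element of $M_k^J$ defines the $\Vc_k$-valued form
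\[
\omega(g)=g(z)\bigwedge_v(z_v^Je_v+e_v')^{k_v-2}\,dz_v^J .
\]
It is closed exactly when $g$ is holomorphic in $z^J$, and then $[g]$ denotes its class. For meromorphic $G$ of level $\nf$, the $q$-expansion principle gives $\sigma[G]=c_\sigma[\sigma G]$, with $c_\sigma\in\C^\times$ independent of $G$.

We need the following parts of the Eichler--Shimura--Harder isomorphism \cite{Ha87, Hi94, Di05}. The map $g\mapsto[g]$ is injective on the direct sum of the spaces of cusp forms of all types, and its image comes from cohomology with compact support. The span $H(\vr)$ of the $2^d$ classes $[\vt_\vr^J]$ is a full simultaneous eigenspace for the Hecke correspondences and the totally positive units, the latter acting on the polarization. These operators are defined over $\Q$, so
\begin{equation}\label{eq:Hrho}
\sigma H(\vr)=H(\sigma\vr).
\end{equation}

Now let $V$ be a skew-hermitian space of dimension $3$ over $E$ that is indefinite at every real place, and let $\Phi$ be a CM type. Write $V_\tau=V\otimes_{E,\tau}\C$. For $\tau\in\Phi$ above $v$, let $\B_v\subset\mathbb P(V_\tau)$ be the ball of lines whose orthogonal complement is definite. For a sufficiently small arithmetic group $\Gamma'\subset\SU(V)$, the quotient $Y'=\Gamma'\backslash\prod_v\B_v$ is a smooth variety of dimension $2d$. It carries an abelian scheme $A'$ with $H_1(A',\Q)=V$, on which $E$ acts up to isogeny. The $\tau$-part $\Hc'_\tau$ of $H^1_{\mathrm{dR}}(A'/Y')$ is the flat bundle attached to $V_\tau^*$. For $\tau\in\Phi$ its $(1,0)$-part is the annihilator of the tautological line, and so has rank $2$. We call $(Y',A')$ a \emph{Picard family of type} $\Phi$.

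These families are the connected finite \'etale covers of components of fine moduli spaces of polarized abelian varieties with $E$-action, where $\tau$ has multiplicity $2$ in $H^{1,0}$ for $\tau\in\Phi$ and multiplicity $1$ otherwise \cite{Sh63}. This description is algebraic. Hence the base change $(\sigma Y',\sigma A')$ is a Picard family of type $\sigma\Phi$, possibly for another space $V$, and $\Hc'_\tau$ is carried to $\Hc'_{\sigma\tau}$.

\section{Main Results}

\subsection{Conjugates of harmonic Maass forms}\label{subsec:conj}

We keep the notation of Section~\ref{subsec:harm} and fix $\sigma\in\Aut(\C)$. The first two results hold for arbitrary shadows.

\begin{proposition}\label{prop:conj}
Let $f$ be a harmonic Maass form of weight $\kappa$ with denominator $h_0$. There are a unique $G'\in M_{\sigma k}$ and a unique extended harmonic Maass form $f'$ of weight $\sigma\kappa$ with
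\begin{equation}\label{eq:conj}
\sigma(Df)=G'+Df'.
\end{equation}
The form $f'$ has denominator $\sigma h_0$. If $f$ and $h_0$ have level $\Gamma_1(\cf,\nf)$, then so does $f'$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:unique}. We may assume that the level $\Gamma$ of $f$ is contained in some $\Gamma_1(\cf,\nf)$. Take $h_1,\dots,h_r$ as in Section~\ref{subsec:hmf}. After replacing them by powers, Lemma~\ref{lem:exist} gives harmonic Maass forms $f_1,\dots,f_r$ of level $\Gamma$ with these denominators and with the same shadow as $f_0=f$. Then $f_j-f_i$ is a meromorphic form with denominator $h_ih_j$. Put
\[
c_{ij}=\sigma(f_j-f_i),\qquad G_i=\sigma(Df_i)\qquad(0\le i,j\le r).
\]
By (Q), these are meromorphic forms for a common group $\tilde\Gamma\subset\Gamma_1(\cf,\nf)$, and we can take $\tilde\Gamma=\Gamma_1(\cf,\nf)$ if $\Gamma=\Gamma_1(\cf,\nf)$. They satisfy $c_{ij}+c_{jl}=c_{il}$ and $G_j-G_i=Dc_{ij}$.

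Choose a smooth partition of unity $\chi_1,\dots,\chi_r$ on $Y_{\tilde\Gamma}$ such that $\chi_l$ is supported in $\{h_l\ne0\}$ and is constant near each cusp. Put $u_i=\sum_{l\ge1}\chi_lc_{li}$. Then $\sigma(h_i)u_i$ is smooth, and $u_j-u_i=c_{ij}$. So the forms $\db u_i$ glue to a smooth $\db$-closed form, which vanishes near the cusps. By Lemma~\ref{lem:L2} this form equals $\eta+\db u$, where $u$ is smooth and $\eta$ is a right hand side of \eqref{eq:ext} for the weight $\sigma\kappa$.

Each $u_i-u$ is therefore an extended harmonic Maass form with denominator $\sigma h_i$. The meromorphic form $G'=G_i-D(u_i-u)$ does not depend on $i$. It is regular on each set $\{\sigma h_i\ne0\}$, hence lies in $M_{\sigma k}$. We take $f'=u_0-u$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $f_1,\dots,f_s$ be harmonic Maass forms of weight $\kappa$, and let $b_j(\nu)$ be the coefficients of their shadows, extended by zero to all $\nu\in F$. Let $\Cc$ be a coset of a lattice in $F$, let $\alpha_j\in F$ be totally positive, and let $\beta_j\in\C$. Suppose that
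\[
\sum_j\beta_j\,b_j(\alpha_j\nu)=0\qquad\text{for all }\nu\in\Cc.
\]
Define $G_j'$ and $f_j'$ by \eqref{eq:conj}. Let $a_j'(\nu)$ be the coefficients of $G_j'$, let $b_j'(\nu)$ be those of the shadow of $f_j'$, and let $\lambda_j$ be the constant of $f_j'$ in \eqref{eq:ext}. Then
\[
\sum_j\sigma(\beta_j)\,a_j'(\alpha_j\nu)=\sum_j\sigma(\beta_j)\,b_j'(\alpha_j\nu)=0\qquad\text{for all }\nu\in\Cc .
\]
If $0\in\Cc$, then also $\sum_j\sigma(\beta_j)\,\mathrm N_{F/\Q}(\alpha_j)\lambda_j=0$.
\end{lemma}

\begin{proof}
Let $T_j$ be the operator that substitutes $z/\alpha_j$ for $z$ and then keeps only the Fourier terms with index in $\Cc$. The second step is a finite linear combination of translations by elements of $F$. Dilates and translates of denominators are denominators. So $T_j$ preserves holomorphic forms, meromorphic forms and extended harmonic Maass forms, if we allow the level to change. On $q$-series it only reindexes and deletes coefficients, so it commutes with $\sigma$.

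The harmonic Maass form $f=\sum_j\beta_j\,v(\alpha_j)^{k_v-1}T_jf_j$ satisfies $Df=\sum_j\beta_jT_jDf_j$. If $g_j$ is the shadow of $f_j$, then $f$ has shadow $\sum_j\beta_jT_jg_j=0$. So $f$ is a meromorphic form, and so is $\sigma f$. Applying $\sigma$, we obtain
\[
D(\sigma f)=\sum_j\sigma(\beta_j)T_jG_j'+Df',\qquad f'=\sum_j\sigma(\beta_j)\,(\sigma v)(\alpha_j)^{k_v-1}T_jf_j' .
\]
Lemma~\ref{lem:unique} gives $f'=\sigma f$, and then $\sum_j\sigma(\beta_j)T_jG_j'=0$. Since $f'$ is meromorphic, its shadow and its constant $\lambda$ vanish. In the exceptional case with $0\in\Cc$, the operator $(\sigma v)(\alpha_j)T_j$ multiplies $y_w^{-1}$ by $\mathrm N_{F/\Q}(\alpha_j)$, where $w$ is the place other than $\sigma v$. This proves all three relations.
\end{proof}

\begin{theorem}\label{thm:theta}
Let $f$ be a harmonic Maass form of weight $\kappa$ with denominator $h_0$, whose shadow is a finite sum of binary theta series. Then $\sigma(f^+)$ is the holomorphic part of a harmonic Maass form $f'$ of weight $\sigma\kappa$ with denominator $\sigma h_0$. If $f$ and $h_0$ have level $\Gamma_1(\cf,\nf)$, then so does $f'$.
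\end{theorem}

\begin{proof}
By \eqref{eq:Df}, it suffices to show that in \eqref{eq:conj} both $G'$ and the constant $\lambda$ of $f'$ vanish. They are additive in $f$ and vanish for meromorphic $f$. By Lemma~\ref{lem:exist} we may therefore assume that the shadow is a single series \eqref{eq:theta}, with coefficients $b(\nu)$.

Let $\nu_0\gg0$. Then $\nu_0/a$ is negative at exactly one real place. By Hilbert reciprocity it fails to be a local norm from $E$ at some finite place $\pf$. This is an open condition in $F_\pf^\times$, so $b$ vanishes on a coset of a lattice through $\nu_0$. By Lemma~\ref{lem:transfer}, the $\nu_0$-th coefficient of $G'$ is zero. Thus $G'$ is a constant of non-zero weight, and $G'=0$.

In the exceptional case, choose a prime $\pf$ inert in $E$ at which $a$ is a unit and $\phi=\mathbf 1_{\Oc_{E,\pf}}\otimes\phi^\pf$. Choose $\alpha\gg0$ generating a positive power of $\pf$ such that $\phi^\pf(\alpha x)=\phi^\pf(x)$ for all $x$. If $a\Nm(x)\in\Oc_F$, then $x$ is integral at $\pf$, so $\phi(\alpha x)=\phi(x)$. With $N=\mathrm N_{F/\Q}(\alpha)>1$ this gives $b(\alpha^2\nu)=Nb(\nu)$ for $\nu\in\Oc_F$. Lemma~\ref{lem:transfer} yields $(N^2-N)\lambda=0$.
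\end{proof}

\subsection{Preimages of CM Hilbert newforms}\label{subsec:preimage}

We first characterize $\vt_\vr^J$ by relations of the kind allowed in Lemma~\ref{lem:transfer}. For $\cf\in\mathcal R$ and a prime $\pf$, choose $\alpha_1,\alpha_2\gg0$ such that $\cf_1=\alpha_1\cf\pf^{-1}$ and $\cf_2=\alpha_2\cf\pf$ lie in $\mathcal R$. Consider the following conditions on the coefficients $b_\cf(\nu)$ of a cusp form of level $\nf$ and type $J$, for all $\cf$, all $\pf$, all totally positive units $\epsilon$ and all $\nu\in\cf$:
\begin{equation}\label{eq:Hecke}
\begin{gathered}
\epsilon^t\,b_\cf(\epsilon\nu)=b_\cf(\nu),\\
\alpha_1^t\,b_{\cf_1}(\alpha_1\nu)+\big(C(\pf)^2-C(\pf^2)\big)\,\alpha_2^t\,b_{\cf_2}(\alpha_2\nu)=C(\pf)\,b_\cf(\nu).
\end{gathered}
\end{equation}
The first says that $\nu^tb_\cf(\nu)$, for $\nu$ of sign $J$, depends only on the ideal $\nu\cf^{-1}$. The second says that this function of integral ideals obeys the recursion given by the Euler product for $C$. Hence \eqref{eq:Hecke} holds if and only if the form lies in $\C\vt_\vr^J$. Applying $\sigma$ to the scalars in \eqref{eq:Hecke} gives the conditions for $\sigma\vr$.

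\begin{proof}[Proof of Theorem~\ref{thm:Gal}]
Let $\Mc_m(\vr,v)$ be the space of harmonic Maass forms of weight $\kappa$ and level $\nf$ with denominator $h^m$ and shadow in $\C\vt_\vr^{\{v\}}$. It depends only on $(\vt_\vr,v)$ and $m$. The meromorphic forms in it make up a finite-dimensional subspace of codimension at most one. The codimension is one for large $m$ by Lemma~\ref{lem:exist}. By Lemma~\ref{lem:unique}, we can identify the elements of $\Mc_m(\vr,v)$ with their holomorphic parts.

Let $f\in\Mc_m(\vr,v)$. By Lemma~\ref{lem:span} and Theorem~\ref{thm:theta}, the series $\sigma(f^+)$ is the holomorphic part of a harmonic Maass form of weight $\sigma\kappa$ and level $\nf$ with denominator $h^m$. By Lemma~\ref{lem:transfer}, its shadow satisfies \eqref{eq:Hecke} for $\sigma\vr$. The same applies to $\sigma^{-1}$, so we have a $\sigma$-linear bijection
\begin{equation}\label{eq:bij}
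\sigma\colon\Mc_m(\vr,v)\longrightarrow\Mc_m(\sigma\vr,\sigma v),
\end{equation}
which identifies the subspaces of meromorphic forms.

Enumerate the Fourier indices $(\cf,\nu)$ once and for all. Each $\Mc_m(\vr,v)$ then has a unique basis in reduced echelon form, and \eqref{eq:bij} respects these bases. Take the least $m\geq1$ for which $\Mc_m(\vr,v)$ contains a form with non-zero shadow. Let $\tilde\vt_{\vr,v}$ be the first basis vector with non-zero shadow. It is good and satisfies \eqref{eq:Gal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
If $\sigma$ fixes $K$, then it fixes $\vt_\vr$ and $v$. So the coefficients of $\tilde\vt_{\vr,v}^+$ lie in $K$ by \eqref{eq:Gal}.

Now let $f$ be good, and suppose that $\sigma$ fixes $f^+$. This series is non-zero by Lemma~\ref{lem:unique}. By \eqref{eq:bij}, its coefficients satisfy $c(\epsilon^2\nu)=\epsilon^\kappa c(\nu)=\epsilon^{\sigma\kappa}c(\nu)$ for all $\epsilon$ in a subgroup of finite index in $\Oc_F^\times$. So $\kappa-\sigma\kappa$ is parallel. Its entries add up to zero, which gives $\sigma\kappa=\kappa$, and hence $\sigma v=v$ and $\sigma k=k$. Since $f^+$ determines the shadow, $\vt_{\sigma\vr}^{\{v\}}$ is a multiple of $\vt_\vr^{\{v\}}$. As $C(\Oc_F)=1$, it follows that $\vt_{\sigma\vr}=\vt_\vr$. Thus $\sigma$ fixes $K$, so $K$ lies in the field generated by the coefficients of $f^+$.

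Finally, \eqref{eq:bij} shows that $\Mc_m(\vr,v)$ and its hyperplane of meromorphic forms are defined over $K$. Two good forms with coefficients in $K$ are therefore proportional over $K$ modulo this hyperplane.
\end{proof}

\subsection{Theta series on products of balls}\label{subsec:ball}

For the rest of this section all $k_v\ge2$. Let $(Y',A')$ be a Picard family of type $\Phi$, and let $(\tau_v)_{v\in\Sigma}$ be a second CM type. For $m\ge1$ put
\[
\Wc=\bigotimes_v\Sym^m\Hc'_{\tau_v},\qquad J=\{v:\tau_v\notin\Phi\}.
\]
We write $\Omega_v^{1,0}$ and $\Omega_v^{0,1}$ for the cotangent bundles of the factor $\B_v$.

\begin{proposition}\label{prop:pure}
Every class in $H^d(Y',\Wc)$ is represented by a closed form that is a section of
\begin{equation}\label{eq:pure}
\bigotimes_{v\notin J}\Big(\Omega_v^{1,0}\otimes\Sym^m(\Hc'_{\tau_v})^{1,0}\Big)\otimes\bigotimes_{v\in J}\Big(\Omega_v^{0,1}\otimes\Sym^m(\Hc'_{\tau_v})^{0,1}\Big).
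\end{equation}
\end{proposition}

\begin{proof}
The Baily--Borel boundary of $Y'$ is finite and $d<\dim Y'$. So $H^d(Y',\Wc)$ equals the intersection cohomology of the compactification. By Zucker's conjecture, proved in \cite{Lo88, SS90}, this is the $L^2$-cohomology of $Y'$. Hence every class has a square-integrable harmonic representative $\eta$.

Let $W=\bigotimes_v W_v$ be the representation $\rho$ that defines $\Wc$, and let $\pf=\bigoplus_v\pf_v$ be the complexified tangent space at a point. By the formula of Matsushima and Murakami (\cite{MM63}, \cite[II.2.3]{BW00}), the Laplacian is the sum of a formally non-negative differential operator and the pointwise operator $\Delta_\rho=d_\rho d_\rho^*+d_\rho^*d_\rho$ on $\bigwedge\pf^*\otimes W$. Here $d_\rho=\sum_i X_i^*\wedge\rho(X_i)$ for a basis $X_i$ of $\pf$. Since $Y'$ is complete, $\Delta_\rho\eta=0$ at every point. The kernel of $\Delta_\rho$ is the tensor product of the kernels on the spaces $\bigwedge\pf_v^*\otimes W_v$, which we compute in degrees $0$ and $1$. We may assume that $v\notin J$, as the other case is the complex conjugate.

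Take an orthogonal basis of $V_{\tau_v}$, of vectors of equal absolute length, whose third vector spans the tautological line. Let $s_1,s_2,r$ be the dual coordinates and $\partial_i=\partial/\partial s_i$. Then $W_v$ is the space of forms of degree $m$ in $s_1,s_2,r$, and $s_1,s_2$ span $(\Hc'_{\tau_v})^{1,0}$. The elementary matrices $E_{13},E_{23}$ span the holomorphic tangent space, $E_{31},E_{32}$ span the anti-holomorphic one, and
\begin{equation}\label{eq:rho}
\rho(E_{i3})=-r\partial_i,\qquad\rho(E_{3i})=-s_i\partial_r.
\end{equation}
In degree $0$, the kernel consists of the vectors killed by all these operators. It is zero because $m\ge1$. In degree $1$, let $\xi$ lie in the kernel, and put $P_i=\xi(E_{i3})$ and $Q_i=\xi(E_{3i})$. The equations $d_\rho\xi=0$ and $d_\rho^*\xi=0$ read
\begin{gather*}
\partial_1P_2=\partial_2P_1,\qquad s_1\partial_rQ_2=s_2\partial_rQ_1,\qquad r\partial_iQ_j=s_j\partial_rP_i,\\
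\sum_i\big(r\partial_iQ_i+s_i\partial_rP_i\big)=0 .
\end{gather*}
By the first, $P_i=\partial_iP$ for a polynomial $P$. The last two give $(s_1\partial_1+s_2\partial_2)\partial_rP=0$. So $\partial_rP\in\C[r]$ and $\partial_rP_i=0$. By the third equation each $Q_j$ is now a multiple of $r^m$, and the second forces $Q_1=Q_2=0$. Thus $\xi$ lies in the $v$-th factor of \eqref{eq:pure}.

Since $\eta$ has degree $d$ and no factor contributes in degree $0$, each factor contributes in degree $1$. This proves the claim.
\end{proof}

Take $m=k_0$. Let $\Gamma\subset\Gamma_1(\cf,\nf)$, and let $\iota\colon Y_\Gamma\to Y'$ be a morphism with an $E$-linear isogeny
\begin{equation}\label{eq:isog}
\iota^*A'\sim(A\otimes_{\Oc_F}\Oc_E)\times B,
\end{equation}
where $B$ is a constant abelian variety with CM by $E$. Then $\iota^*\Hc'_{\tau_v}$ is the direct sum of $\Hc_v$ and the constant line bundle $H^1_{\mathrm{dR}}(B)_{\tau_v}$. Choose a generator of the latter. Taking the coefficient of its $(m-k_v+2)$-th power, for each $v$, defines a flat algebraic map $\pr\colon\iota^*\Wc\to\Vc_k$.

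\begin{proposition}\label{prop:extend}
Let $\theta$ be a binary theta series of weight $k$ and type $J$. For every sufficiently small $\Gamma$ there are $(Y',A')$, $(\tau_v)$ and $\iota$ as above, with $J=\{v:\tau_v\notin\Phi\}$, such that $[\theta]$ lies in the image of
\[
\pr\circ\iota^*\colon H^d(Y',\Wc)\longrightarrow H^d(Y_\Gamma,\Vc_k).
\]
\end{proposition}

\begin{proof}
Let $\theta$ be given by \eqref{eq:theta}. Equip $V=V_0\oplus V_1=E^2\oplus E$ with the skew-hermitian form
\[
a(x_1\bar y_2-x_2\bar y_1)+\delta x_3\bar y_3,
\]
where $\delta=-\bar\delta\ne0$ will be chosen below. We have $\SU(V_0)=\SL_2(F)$. The trace to $F$ of this form is symplectic. The Weil representation of this symplectic space restricts to a representation of $\SU(V)(\A_F)$, and the theta distribution on it is invariant under $\SU(V)$ (\cite{We64}, \cite{Ka77}, \cite[Ch.~VIII]{BW00}). Both the representation and the distribution are the tensor products of those for $V_0$ and $V_1$. The group $\SL_2(\A_F)$ acts trivially on the second factor. For a suitable additive character, the first factor is the usual Weil representation of the quadratic space $(E,a\Nm)$. There the lift of $\theta$ to the group is the theta function of
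\[
\phi\otimes\bigotimes_v\varphi_v,\qquad\varphi_v(x)=\psi_v(x)^{k_v-1}e^{-2\pi|a_v||\psi_v(x)|^2}.
\]

\emph{The Fock model.} The two eigenlines of $\SO(2)$ in $V_0\otimes_{F,v}\R$ are orthogonal and have opposite signs. The Fock model for $V_0$ at $v$ is a polynomial ring with one variable for each line. As $\varphi_v$ is a harmonic monomial times the Gaussian, it is a multiple of the $(k_v-1)$-th power of one of these variables. Call this variable $u_1$ and its line $\ell_1$. Call the other variable $\zeta$ and its line $\ell_3$. Choose the signs of $\delta$ so that, at every $v$, the line $\ell_2=V_1\otimes_{F,v}\R$ has the same sign as $\ell_1$. Let $u_2$ be its variable.

The Fock model for $V$ at $v$ is $\C[u_1,u_2,\zeta]$, and the action on it is the standard one \cite[VIII.2]{BW00}. That is, for one of the two embeddings $\tau_v$ above $v$, a basis of $V_{\tau_v}$ adapted to $\ell_1,\ell_2,\ell_3$, and suitably scaled variables, $\mathfrak{sl}(V_{\tau_v})$ acts by the restriction of
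\begin{gather*}
E_{ij}\mapsto u_i\partial_{u_j},\qquad E_{33}\mapsto-\zeta\partial_\zeta-1,\\
E_{i3}\mapsto u_i\zeta,\qquad E_{3i}\mapsto-\partial_{u_i}\partial_\zeta\qquad(i,j\in\{1,2\}).
\end{gather*}

\emph{A closed form.} With the dual coordinates $s_1,s_2,r$, define a $1$-cochain with values in $\C[u_1,u_2,\zeta]\otimes\Sym^mV_{\tau_v}^*$ by
\[
\xi_v(E_{i3})=u_iL^m,\qquad\xi_v(E_{3i})=0,\qquad L=u_1s_1+u_2s_2 .
\]
It is equivariant for the maximal compact subgroup. Indeed, $L$ is invariant under $\mathfrak{gl}_2$, and $E_{33}$ acts by $-1$ on both $E_{i3}$ and $u_iL^m$. It is also closed. By \eqref{eq:rho}, the elements $E_{3j}$ kill $u_iL^m$, and
\[
E_{j3}\cdot u_iL^m=u_iu_j\big(\zeta L^m-mrL^{m-1}\big)
\]
is symmetric in $i$ and $j$.

Let $\phi'$ be a vector in the finite adelic Weil representation for $V_1$, and let $\Gamma'\subset\SU(V)$ be a small congruence subgroup that fixes $\phi\otimes\phi'$. Forming theta functions commutes with the archimedean action. So it turns the cocycle $\phi\otimes\phi'\otimes\bigwedge_v\xi_v$ into a closed $d$-form $\Theta$ on the locally symmetric space $Y'$ of $\Gamma'$, with values in $\bigotimes_v\Sym^mV_{\tau_v}^*$.

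\emph{Restriction.} At $v$, the complexified tangent space of $\H$ is spanned by $E_{13}$ and $E_{31}$. The coordinate $s_2$ spans the dual of $V_{1,\tau_v}$. The coefficient of $s_2^{m-k_v+2}$ in $\xi_v(E_{13})$ is
\[
\binom m{k_v-2}\,u_1^{k_v-1}\cdot u_2^{m-k_v+2}\cdot s_1^{k_v-2}.
\]
On $\SL_2(\R)^\Sigma$, the theta function of $\phi\otimes\phi'\otimes\bigotimes_v u_1^{k_v-1}u_2^{m-k_v+2}$ is the lift of $\theta$ times a constant. In the Schr\"odinger model for $V_1$, this constant is $\sum_{y\in F}\phi'(y)\varphi'(y)$ for a non-zero Schwartz function $\varphi'$ on $F\otimes\R$. We make it non-zero by taking for $\phi'$ the characteristic function of a sufficiently sparse lattice coset through a point where $\varphi'\ne0$.

The vector $\varphi_v$ has $\SO(2)$-weight $k_v$ for $v\notin J$ and $-k_v$ for $v\in J$. Each of the weights $\pm k_v$ occurs exactly once in the tensor product of the cotangent space of $\H$ with $\Sym^{k_v-2}\C^2$. This has two consequences. First, the chosen coefficient of the restriction of $\Theta$ to $\H^\Sigma$ is a non-zero multiple of $\omega(\theta)$. Second, $E_{13}$ is a holomorphic tangent vector of $\H$ exactly when $v\notin J$.

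Give $Y'$ the structure of a Picard family of type
\[
\Phi=\{\tau_v:v\notin J\}\cup\{\bar\tau_v:v\in J\}.
\]
For $\Gamma\subset\Gamma'\cap\Gamma_1(\cf,\nf)$, the natural map $\iota\colon Y_\Gamma\to Y'$ is then holomorphic, hence algebraic \cite{Bo72}. The decomposition $V=(F^2\otimes_FE)\oplus V_1$ is one of variations of Hodge structure on $Y_\Gamma$. It gives \eqref{eq:isog} by \cite[4.4.3]{De71}, and we have just shown that $\pr\,\iota^*\Theta\in\C^\times\omega(\theta)$.
\end{proof}

\subsection{Shadows of arbitrary type}\label{subsec:alltypes}

\begin{proof}[Proof of Theorem~\ref{thm:Hodge}]
(1) Let $\theta$ be a binary theta series of type $J$, and apply $\sigma$ to the data of Proposition~\ref{prop:extend}. We get a finite \'etale cover $\sigma Y_\Gamma$ of $\sigma Y_\cf=Y_\cf$, a morphism $\sigma\iota$ from it to a Picard family of type $\sigma\Phi$, and an isogeny as in \eqref{eq:isog}. The coefficient system $\sigma\Wc$ belongs to the CM type $(\sigma\tau_v)$, which differs from $\sigma\Phi$ exactly above $\sigma J$. By Proposition~\ref{prop:pure}, the class $\sigma[\theta]$ is represented by $\pr\,(\sigma\iota)^*\eta$, where $\eta$ is a closed section of the bundle \eqref{eq:pure} for $\sigma J$.

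On universal covers, the $v$-th coordinate of $\sigma\iota$ is the period map of the sum of $\Hc_v$ and a constant line. So it is a holomorphic function of $z_v$ alone. The splitting given by the isogeny respects Hodge types. Therefore $\pr\,(\sigma\iota)^*\eta=\omega(g)$ for a smooth function $g$ that transforms with weight $\sigma k$ and type $\sigma J$. As $\omega(g)$ is closed, $g$ is a modular form of type $\sigma J$ on $\sigma Y_\Gamma$.

Apply this to the summands in Lemma~\ref{lem:span}, with a common $\Gamma$, and take the trace down to $Y_\cf$. We find that $\sigma[\vt_\vr^J]=[g]$ for a modular form $g$ of level $\nf$ and type $\sigma J$. By \eqref{eq:Hrho}, also $[g]=\sum_{I\subset\Sigma}c_I[\vt_{\sigma\vr}^I]$ with $c_I\in\C$.

The constant term of a form of any type at a cusp is, up to a non-zero factor, a period of its class. To see this at $\infty$, apply the translation-invariant functional $e_v\mapsto0$, $e_v'\mapsto1$ and integrate over a compact torus $y=\mathrm{const}$. These periods vanish for all $[\vt_{\sigma\vr}^I]$, so $g$ is a cusp form. The injectivity of the Eichler--Shimura--Harder map now gives $c_I=0$ for $I\ne\sigma J$.

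(2) The operators $D$ for the $d$ places commute. Their Koszul complex
\[
\mathcal K=\big[\omega^{2-k}\to\dots\to\omega^k\big]
\]
resolves the local system of $\Vc_k$ on $Y$, and a section $G$ of its last term represents a fixed non-zero multiple of $[G]$. This is the dual BGG complex, see \cite[Theorem 2.16]{TX16}. By (B), we can regard $\mathcal K$ as a complex of coherent sheaves and algebraic differential operators on the compactification $Y^*$.

The class $[\vt_\vr^J]$ comes from cohomology with compact support, hence from the hypercohomology of $\mathcal K$ on $Y^*$. By GAGA the latter can be computed in the Zariski topology. On the affine set $\{h\ne0\}\subset Y^*$, hypercohomology is the cohomology of the complex of global sections. So $[\vt_\vr^J]|_U=[G]$ for a meromorphic form $G$ whose denominator is a power of $h$.

Let $\mathcal G_n(\vr,J)$ be the finite-dimensional space of meromorphic forms $G$ of weight $k$ and level $\nf$ with denominator $h^n$ and $[G]\in\C[\vt_\vr^J]|_U$. By (1), $\sigma$ maps it onto $\mathcal G_n(\sigma\vr,\sigma J)$ and preserves the condition $[G]=0$. If $[\vt_\vr^J]|_U=0$, we put $G_{\vr,J}=0$. Otherwise we take the least $n$ for which a non-zero class occurs, and let $G_{\vr,J}$ be the first vector of the reduced echelon basis with non-zero class. These choices commute with $\sigma$.
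\end{proof}

\begin{remark}\label{rem:link}
For $J=\{v\}$, the forms $D\tilde\vt_{\vr,v}$ have the properties required in Theorem~\ref{thm:Hodge}(2). Indeed, let $f$ have shadow $g$, put $n=k_v-2$, and order $\Sigma$ with $v$ first. The invariant $(d-1)$-form
\[
\sum_{j=0}^n(-1)^j\,\partial_{z_v}^{n-j}f\cdot\partial_{z_v}^j(z_ve_v+e_v')^n\cdot\bigwedge_{u\ne v}(z_ue_u+e_u')^{k_u-2}dz_u
\]
has exterior derivative $(2\pi i)^{n+1}\omega(Df)+n!\,(2i)^{-n}\omega(g)$.
\end{remark}

\section{Two examples}

\subsection{Partial weight one}
Let $F=\Q(\sqrt5)$, with embeddings $v,w$ such that $v(\sqrt5)>0$, and let $E=\Q(\zeta_5)$. The field $E$ has class number one, and $F$ has narrow class number one. The units of $E$ are generated by the tenth roots of unity and $a=(1-\sqrt5)/2$. So
\[
\vr(x\Oc_E)=\psi_v(x)^{10}\,|\psi_w(x)|^{10}
\]
defines an unramified Hecke character of weight $(11,1)$ and level $(\sqrt5)$. The unit $a$ has sign $\{v\}$, and
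\[
\vt_\vr=\frac1{10}\sum_{x\in\Oc_E}\psi_v(x)^{10}q^{\Nm(x)},\qquad
\vt_\vr^{\{v\}}=\frac{a_w^{-5}}{10}\sum_{x\in\Oc_E}\psi_v(x)^{10}q_{\{v\}}^{a\Nm(x)}.
\]
Modulo $\sqrt5$, norms are squares and $a\equiv3$. So the indices prime to $\sqrt5$ are congruent to $\pm1$ in the first series and to $\pm2$ in the second. This is the separation used in the proof of Theorem~\ref{thm:theta}. We obtain a harmonic Maass form $\tilde\vt_{\vr,v}$ of weight $(-9,1)$ and level $(\sqrt5)$ whose holomorphic part has coefficients in $\Q(\sqrt5)$.

\subsection{A cubic base change}
The example computed in \cite{BOR08} and \cite{ELS} is the newform $\eta(3z)^8$ of weight $4$, with CM by $\Q(\sqrt{-3})$. Let $F$ be a totally real cubic field, and let $\vt_\vr$ be the base change of this form to $F$. Then $k=(4,4,4)$ and $F_\vr=\Q$. Theorem~\ref{thm:Gal} gives three harmonic Maass forms, of weights $(-2,4,4)$, $(4,-2,4)$ and $(4,4,-2)$, whose holomorphic parts are Galois conjugates of each other. By Corollary~\ref{cor:field} their coefficients generate the cubic fields $v(F)$, and no good form has rational coefficients. Rationality returns for the fully anti-holomorphic shadow: by Theorem~\ref{thm:Hodge}, the line $\C[\vt_\vr^\Sigma]$ is defined over $\Q$, and $G_{\vr,\Sigma}$ has rational coefficients.

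\end{document}
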